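\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\Fc{{\mathcal F}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Competition in urns without couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Red and blue balls reproduce along the edges of a finite connected graph, and
annihilate on contact. Ahlberg, Griffiths, Janson and Morris proved that almost
surely one colour dies out, and that the rescaled configuration converges to a
nonzero multiple of the Perron--Frobenius eigenvector. We give a short proof of
this theorem, based on the drift of a squared linear functional and of a weighted
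count of the balls. It uses no auxiliary particle systems and no limit theorems
for branching processes. We also include a proof of the corollary that two
colours cannot coexist in a planar growth model with two-neighbour bootstrapping.
\end{abstract}

\section{Introduction}

When two species spread through the same space, can both grow for ever?
H\"aggstr\"om and Pemantle~\cite{HP} showed that they can in first-passage
percolation on $\Z^2$ with exponential weights. Ahlberg, Griffiths, Janson and
Morris~\cite{AGJM} found that the answer changes when sites of the same colour
cooperate, as they do in a growth model of Kesten and Schonmann~\cite{KS}. They
derived this from their main theorem, which concerns annihilating urns on an
arbitrary finite connected graph. Ahlberg and Fransson~\cite{AF} later treated
any number of colours, on cycles and in the plane, and the coupling on which the
original proof rests has been applied to annihilating branching random
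walks~\cite{AGJ} and branching Brownian motion~\cite{AAK}.

In this note we will show that the urn theorem, in its strongest form, follows
directly from a one-step drift calculation. We begin by recalling the two models
and the results of~\cite{AGJM}.

\subsection{The growth model}

Colour a finite nonempty set of sites of $\Z^2$ red and blue. We assume that the
colouring is \emph{stable}, meaning that no uncoloured site has two neighbours of
the same colour. An uncoloured site turns red at rate $1$ while it has exactly
one red neighbour, and turns red at once if it acquires a second. The same rule
applies to blue, and colours are permanent.

\begin{thm}[\cite{AGJM}]\label{thm:growth}
Whatever the initial colouring, almost surely exactly one of the two colours
reaches infinitely many sites.
\end{thm}

\subsection{The urn scheme}

Put an urn at each vertex of a graph $G$, and distribute finitely many red and
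blue balls (at least one in total) so that no urn holds both colours. Each step
consists of picking a uniformly random ball, which stays where it is, and placing
a new ball of its colour in every adjacent urn. A red and a blue ball in the same
urn destroy each other.

\begin{thm}[\cite{AGJM}]\label{thm:urns}
If $G$ is finite and connected then, from any initial configuration, almost
surely all the balls have the same colour after finitely many steps.
\end{thm}

We will prove the sharper form of this result, Theorem~3.1 of~\cite{AGJM}, which
is Theorem~\ref{thm:limit} below. It says that in continuous time the rescaled
configuration tends to $W\pi$, where $\pi$ is the Perron--Frobenius eigenvector
of $G$ and $W$ is almost surely nonzero. The difficulty lies in excluding $W=0$.

\subsection{A word on the proof}

The proof in~\cite{AGJM} starts from Athreya's limit theorem for multi-type
branching processes~\cite{Ath}, and from the positivity of the limit when there
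is only one colour. A first coupling, with a third colour recording the
annihilated pairs, gives the existence of $W$. A second, with marks that move
from ball to ball, gives $\Pr(W=0)\le 1/2$. L\'evy's 0--1 law then finishes the
argument.

We keep only this last step. Give a ball at $v$ the weight $\pi_v$, let $S$ be
the red weight minus the blue weight, and let $N$ be the total weight. Then $W$
has mean $S$ and variance $O(N)$, so it is nonzero with probability bounded below
once $S^2\ge\eps N$. The process must reach such a state, because the randomness
of the steps alone drives $S^2$ upwards at a rate of order $N$, whereas $N$ grows
at a rate of at most order $N$. Annihilations can only lower $N$, so we never
have to keep track of them.

The ingredients are classical. The continuous-time embedding and the eigenvector
martingales go back to Athreya and Karlin~\cite{Ath,AK}, and martingales were
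used for annihilating urns in~\cite{AF}. The plan of first reaching the scale of
the noise, and then escaping with positive probability, is that of Pemantle's
theorem on unstable equilibria~\cite{Pem}; see also~\cite{LP} for second moments
combined with L\'evy's law. Lemma~\ref{lma:hit} is an application of Foster's
criterion~\cite{Fos}, in the spirit of the square-root boundary problem of
Blackwell and Freedman~\cite{BF}. Closest to our calculation is the work of
Popov, Shcherbakov and Volkov~\cite{PSV}, who compare a Perron--Frobenius weight
with the square of an eigenvector coordinate in a different urn model with
removals.

The whole proof of the urn theorem is in Section~\ref{sec:urns}. In
Section~\ref{sec:growth} we deduce Theorem~\ref{thm:growth}. That reduction is
due to~\cite{AGJM}, and is included to make this note self-contained.
Section~\ref{sec:open} contains an open problem.

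\section{The urn scheme in continuous time}\label{sec:urns}

In this section we will prove Theorem~\ref{thm:urns}. Let $G$ be a connected
graph with $n$ vertices and adjacency matrix $A$. Nothing ever happens if $n=1$,
so assume that $n\ge2$. By the Perron--Frobenius theorem, the largest eigenvalue
$\lambda$ of $A$ is positive and simple, every eigenvalue lies in
$[-\lambda,\lambda]$, and $\lambda$ has an eigenvector $\pi$ with positive
entries and $\|\pi\|_2=1$. Set $p:=\min_v\pi_v>0$.

We record a configuration as a vector $x\in\Z^n\setminus\{0\}$, counting red
balls as $+1$ and blue balls as $-1$. Let each ball be picked at rate $1$, and
call this event a \emph{nucleation}. We obtain a Markov chain $(Z_t)_{t\ge0}$
with generator
$$
Lf(x)\,=\,\sum_v|x_v|\Big(f\big(x+\sgn(x_v)Ae_v\big)-f(x)\Big),
$$
where $e_v$ is the $v$th unit vector. Its jump chain is the urn scheme. It never
reaches $0$, since a nucleation at $v$ does not alter $x_v$. We write $\Pr_x$ and
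$\Ex_x$ when $Z_0=x$, and $(\Fc_t)$ for the natural filtration.

\begin{thm}\label{thm:limit}
For every $x\in\Z^n\setminus\{0\}$ there is a random variable $W$ such that,
under $\Pr_x$,
$$
e^{-\lambda t}Z_t\,\to\,W\pi\qquad\text{almost surely and in }L^2
$$
as $t\to\infty$. Moreover, $\Pr_x(W=0)=0$.
\end{thm}

Theorem~\ref{thm:urns} follows, because $\pi$ is positive and so every entry of
$Z_t$ eventually has the sign of $W$.

A nucleation adds at most $n$ balls, so the number of nucleations by time $t$ is
dominated by a Yule process and has finite moments of all orders. Dynkin's
formula therefore applies to every $f$ of polynomial growth: for each
$\beta\in\R$,
\begin{equation}\label{eq:dynkin}
e^{-\beta t}f(Z_t)-\int_0^te^{-\beta s}(Lf-\beta f)(Z_s)\,ds
\quad\text{is a martingale.}
\end{equation}

Here is the calculation behind the proof. Let $\phi$ be a unit eigenvector of
$A$ with eigenvalue $\mu$, and define
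$$
S_\phi(x):=\phi\cdot x,\qquad S(x):=\pi\cdot x,\qquad
N(x):=\sum_v\pi_v|x_v|.
$$
A nucleation at $v$ adds $\sgn(x_v)\mu\phi_v$ to $S_\phi$, and changes $N$ by at
most $\sum_{u\sim v}\pi_u=\lambda\pi_v$ in absolute value. Multiplying by the
rate $|x_v|$ and summing over $v$ gives
\begin{equation}\label{eq:drift}
LS_\phi=\mu S_\phi,\qquad
L(S_\phi^2)=2\mu S_\phi^2+\mu^2\sum_v\phi_v^2|x_v|,\qquad
LN\le\lambda N.
\end{equation}
We will bound the sum in the middle from above to construct $W$, and from below
to show that $W\ne0$.

\begin{lma}\label{lma:limit}
There is a random variable $W$ such that $e^{-\lambda t}Z_t\to W\pi$ almost
surely and in $L^2$. It satisfies
$$
\Ex_x[W]=S(x)\qquad\text{and}\qquad
\Ex_x[W^2]\le S(x)^2+\frac{\lambda}{p}\,N(x).
$$
\end{lma}

\begin{proof}
Given $\phi$ and $\mu$ as above, let $\beta\ge\mu$ with $\beta>\lambda/2$, and
set
$$
f:=S_\phi^2+KN,\qquad\text{where}\quad K:=\frac{\lambda^2}{p(2\beta-\lambda)}.
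$$
Since $\mu^2\sum_v\phi_v^2|x_v|\le\lambda^2N/p=(2\beta-\lambda)KN$, it follows
from~\eqref{eq:drift} that $Lf\le2\beta f$. By~\eqref{eq:dynkin}, the process
$e^{-2\beta t}f(Z_t)$ is thus a nonnegative supermartingale. In particular, it is
bounded almost surely and in $L^1$.

If $\mu<\lambda$ then we may choose $\beta<\lambda$, and so
$e^{-\lambda t}S_\phi(Z_t)\to0$ almost surely and in $L^2$. If $\phi=\pi$ then we
take $\beta=\lambda$, so that $K=\lambda/p$. In this case $e^{-\lambda t}S(Z_t)$
is a martingale, by~\eqref{eq:dynkin} and~\eqref{eq:drift}, and its second moment
is at most $f(x)$. It therefore converges almost surely and in $L^2$ to a limit
$W$ with the stated moments. The lemma follows on expanding $Z_t$ in an
orthonormal basis of eigenvectors.
\end{proof}

Set $\eps:=\lambda p/4$, and call a configuration $x\ne0$ \emph{good} if
$S(x)^2\ge\eps N(x)$.

\begin{lma}\label{lma:hit}
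From any initial configuration, the first time $\tau$ at which $Z_t$ is good is
almost surely finite.
\end{lma}

\begin{proof}
We may assume that the initial configuration $x$ is not good. Set
$g:=2\eps N-S^2$. By~\eqref{eq:drift} we have
$L(S^2)\ge\lambda^2pN=4\eps\lambda N$, and hence
$$
Lg\,\le\,-2\eps\lambda N\,\le\,-2\eps\lambda p.
$$
Next, a nucleation changes each of $S$ and $N$ by at most $\lambda$. So if it
leads to $z$ from a configuration $y$ that is not good, then
$$
S(z)^2\,\le\,2S(y)^2+2\lambda^2\,\le\,2\eps N(y)+2\lambda^2
\,\le\,2\eps N(z)+C,
$$
where $C:=2\eps\lambda+2\lambda^2$. As $g(x)>0$, this shows that $g(Z_t)\ge-C$
for all $t\le\tau$. Applying optional stopping to~\eqref{eq:dynkin} with
$\beta=0$, we obtain
$$
-C\,\le\,\Ex_x\big[g(Z_{\tau\wedge t})\big]
\,\le\,g(x)-2\eps\lambda p\,\Ex_x[\tau\wedge t].
$$
Letting $t\to\infty$ gives $\Ex_x[\tau]<\infty$.
\end{proof}

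\begin{proof}[Proof of Theorem~\ref{thm:limit}]
It remains to show that $W\ne0$ almost surely. If $y$ is good, then $S(y)\ne0$,
and by Lemma~\ref{lma:limit} and the Cauchy--Schwarz inequality,
$$
\Pr_y(W\ne0)\,\ge\,\frac{\Ex_y[W]^2}{\Ex_y[W^2]}
\,\ge\,\frac{1}{1+\lambda/(p\eps)}\,=:\,\delta\,>\,0.
$$
The event $\{W\ne0\}$ is unaffected by shifting time. By Lemma~\ref{lma:hit} and
the strong Markov property at $\tau$, we therefore have $\Pr_x(W\ne0)\ge\delta$
for \emph{every} $x\ne0$. By the Markov property,
$$
\Pr_x(W\ne0\mid\Fc_k)\,=\,\Pr_{Z_k}(W\ne0)\,\ge\,\delta
$$
for every integer $k\ge0$. L\'evy's 0--1 law says that the left-hand side
converges almost surely to the indicator of $\{W\ne0\}$. This indicator is thus
almost surely equal to $1$.
\end{proof}

\section{From urns to growth}\label{sec:growth}

In this section we will deduce Theorem~\ref{thm:growth} from
Theorem~\ref{thm:urns}. Following~\cite{AGJM}, we regard the sides of the
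coloured region as urns on a cycle. We spell out what happens when two distant
parts of the boundary collide.

Replace each site by the closed unit square centred at it. Every unit edge
between a coloured and an uncoloured square \emph{nucleates} at rate $1$, passing
on its colour to the uncoloured square. A \emph{cascade} of two-neighbour
colourings follows, and restores stability. The cascade is finite, as it cannot
leave the bounding box of the coloured set, and its outcome does not depend on
the order in which it is carried out. A nucleation and its cascade add at most
two to the perimeter, so there is no explosion, and almost surely every square is
eventually coloured.

Once a box containing the initial set has been coloured, the coloured sites form
a connected subgraph of $\Z^2$. We start the clock at this moment. Let $U$ be the
unbounded component of the complement of the coloured squares, and call the
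bounded components \emph{holes}. What happens in a hole has no effect on $U$.

The boundary $\Gamma$ of $U$ is a simple lattice polygon. Orient it
anticlockwise, give each of its unit edges the colour of the square on its left,
and let $b$ be the number of colour changes around $\Gamma$. The two edges at a
left turn belong to one coloured square, and so have the same colour. The two
edges at a right turn border one uncoloured square, so in a stable colouring
\begin{equation}\label{eq:turn}
\text{the colour changes at every right turn of $\Gamma$.}
\end{equation}
The first claim below does not assume stability. Both claims hold also with the
colours exchanged.

\begin{claim}\label{claim:rect}
Let $Q$ be a rectangle of squares in $\overline U$ whose boundary contains a red
edge $e$ of $\Gamma$. Colouring $Q$ red does not increase $b$. If it leaves $b$
unchanged and $\Gamma$ satisfies~\eqref{eq:turn}, then $\Gamma\cap\partial Q$ is
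a single arc, and the red edges of this arc are consecutive.
\end{claim}

\begin{proof}[Proof of claim]
Each component of $\partial Q\setminus\Gamma$, together with an arc of $\Gamma$
that meets $Q$ only at its endpoints, bounds a component of $U\setminus Q$. One
of these components is unbounded and the others are new holes. The new polygon is
therefore obtained from $\Gamma$ by replacing an arc
$I\supseteq\Gamma\cap\partial Q$ by a red arc of $\partial Q$. The effect on $b$
is the same as that of deleting every edge of $I$ except $e$ from the cyclic
sequence of colours. This cannot increase $b$, and it decreases $b$ unless the
red edges of $I$ are consecutive.

Suppose that $b$ is unchanged, so that $I$ has at most one colour change on each
side of $e$. If $I\ne\Gamma\cap\partial Q$, then some new hole is bounded by an
arc of $\partial Q$ and an arc $I'\subseteq I$ lying on one side of $e$. This
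hole has at least four convex corners. At most two are endpoints of $I'$, and
none is interior to the arc of $\partial Q$, since $Q$ is convex. Hence $I'$
makes at least two right turns. By~\eqref{eq:turn} it has two colour changes,
which is a contradiction.
\end{proof}

A \emph{side} is a maximal straight monochromatic segment of $\Gamma$. List the
lengths of the sides in cyclic order, with sign $+$ for red and $-$ for blue, and
insert a $0$ between any two consecutive sides that are collinear. The result is
a configuration $D$ of urns on a cycle of length at least $4$, with one ball for
each unit edge of $\Gamma$.

\begin{claim}\label{claim:step}
Suppose that the colouring is stable, and that an edge of a red side $\sigma$
nucleates. After the cascade, either $b$ has decreased, or $b$ is unchanged and
the only change to $D$ is that both entries adjacent to $\sigma$ have increased
by $1$.
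\end{claim}

\begin{proof}[Proof of claim]
Let $Q$ be the row of squares that lie along $\sigma$ on its outer side. All of
$Q$ turns red, and we may let this happen first. By Claim~\ref{claim:rect},
neither this nor any later step of the cascade increases $b$, so we may assume
that none of them changes $b$. Then $\Gamma\cap\partial Q$ is a single arc. By
stability it has no red edges outside $\sigma$, so by~\eqref{eq:turn} it extends
at most one edge beyond each end of $\sigma$. Colouring $Q$ thus moves $\sigma$
outwards by one unit, and at each end of $\sigma$ we are in one of three cases.
\begin{itemize}
\item[$(a)$] $\Gamma$ turned left. The adjacent side is red, and it gains one
unit.
\item[$(b)$] $\Gamma$ went straight on. The adjacent entry $0$ is replaced by a
red side of length $1$, which meets a blue side at a right turn.
\item[$(c)$] $\Gamma$ turned right. The adjacent side is blue, and it loses one
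unit. If it disappears, then the side beyond it is also blue, since $b$ is
unchanged. By~\eqref{eq:turn} these two blue sides met at a left turn, so the
second is collinear with the new position of $\sigma$, and a $0$ is inserted.
\end{itemize}
In each case the adjacent entry increases by $1$, and~\eqref{eq:turn} is
preserved.

Finally, the cascade colours no square of the new region $U$. Indeed, suppose
that such a square has two red neighbours. Applying Claim~\ref{claim:rect} to
this square, we find two consecutive red edges of the new polygon on its
boundary. They form a right turn, contradicting~\eqref{eq:turn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Each edge of $\Gamma$ nucleates at rate $1$. By Claim~\ref{claim:step}, the
vector $D$ therefore follows the urn scheme on a fixed cycle until $b$ next
decreases. While $b>0$ it has entries of both signs, and by
Theorem~\ref{thm:urns} this almost surely cannot last for ever. So $b$ almost
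surely decreases whenever it is positive, and hence reaches $0$. At that time
$\Gamma$ is monochromatic, say red. Every square in $U$ then eventually turns
red, and blue is confined to the finitely many squares inside $\Gamma$.
\end{proof}

\section{An open problem}\label{sec:open}

The proof in Section~\ref{sec:urns} depends on the drift of $Z_t$ being a linear
function of $Z_t$. This fails if the two colours nucleate at different rates, and
we do not know what should then replace $S$. The authors of~\cite{AGJM} expect
that there is still a single survivor in the growth model, which leads to the
following question.

\begin{prob}
Let red balls nucleate at rate $1$ and blue balls at rate $\alpha>1$. Does the
conclusion of Theorem~\ref{thm:urns} hold on every cycle, or even on every finite
connected graph?
\end{prob}

\end{document}
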